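\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Nn}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}

\title[Universality of $L$-functions on $\GL(n)$]{Universality of $L$-functions on $\GL(n)$\\ in the whole right half of the critical strip}
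\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge3$ we prove that the $L$-functions of even Hecke--Maass cusp forms for $\SL_n(\Z)$ and their Dirichlet twists are jointly universal in the spectral aspect, throughout the strip $1/2<\Real s<1$. We also show that, for almost all of these forms, vertical shifts of the $L$-function approximate any prescribed non-vanishing analytic function in the same strip. No unproved hypothesis is used, in particular not the Ramanujan conjecture. Both results come from a functional limit theorem, which confirms a prediction of Kowalski for these families. The proof rests on the equidistribution theorem of Matz and Templier, a spectral large sieve inequality, and Pa\'nkowski's set-valued form of Pecherskii's theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1975 Voronin \cite{Voronin} proved that the Riemann zeta-function is universal in the strip
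\[
D=\{s\in\C:\tfrac12<\Real s<1\}.
\]
Call a pair $(K,f)$ \emph{admissible} if $K$ is a compact subset of $D$, the set $\C\setminus K$ is connected, and $f:K\to\C\setminus\{0\}$ is continuous, and analytic at the interior points of $K$. In its modern form, Voronin's theorem says that
\begin{equation}\label{eq:voronin}
\liminf_{H\to\infty}\frac1H\meas\Bigl\{\tau\in[0,H]:\sup_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon\Bigr\}>0
\end{equation}
for all admissible $(K,f)$ and all $\varepsilon>0$.

Every cuspidal automorphic $L$-function is expected to have this property. In degree two, universality was proved by Laurin\v cikas and Matsumoto \cite{LM} for holomorphic forms and by Nagoshi \cite{Nagoshi} for Maass forms. In degree $n\ge3$ the general theory \cite{Steuding} has two limitations. It assumes the Ramanujan conjecture, and it applies only where the mean square on vertical lines is known to be bounded, which in general means $\Real s>1-1/n$. A restriction of the second kind remains even when the Ramanujan conjecture is available, as for the symmetric powers treated by Li and Wu \cite{LiWu}.

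One can also let the $L$-function vary in a family. This was done for Dirichlet characters by Gonek \cite{Gonek} and Bagchi \cite{Bagchi}, for real characters by Mishou and Nagoshi \cite{MN}, and for certain Artin $L$-functions by Cho and Kim \cite{ChoKim}. Kowalski \cite{Kowalski} proved a functional limit theorem in the whole of $D$ for cusp forms of weight two and large prime level, and deduced universality on discs centred on the real axis. In \cite[Section~5]{Kowalski} he predicted that such a limit theorem holds for general families, and that only two kinds of universality occur, according as the coefficients are real or complex. He also pointed out that local equidistribution typically gives only a narrower strip. To our knowledge, no unconditional universality theorem covering all of $D$ was known, in any aspect, for cusp forms on $\GL(n)$ with $n\ge3$.

We prove such a theorem for every $n\ge3$. Let $\phi$ be an even Hecke--Maass cusp form for $\SL_n(\Z)$, considered up to scalars. (For odd $n$ all forms are even.) Write
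\[
L(s,\phi\otimes\chi)=\sum_{m\ge1}\frac{\lambda_\phi(m)\chi(m)}{m^s}
\]
for its twist by a primitive Dirichlet character $\chi$, normalized to have critical line $\Real s=1/2$. Let $i\mu_\phi$ be the Langlands parameter of $\phi$ at infinity, so that $\mu_\phi$ has $n$ coordinates with sum zero. We put
\[
\F(T)=\{\phi:\mu_\phi\in\R^n,\ \|\mu_\phi\|<T\},\qquad \F=\bigcup_{T>0}\F(T).
\]
This is the ordering by Laplace eigenvalue. By Weyl's law \cite{Muller,MT}, the forms with non-real $\mu_\phi$, if there are any, have density zero, so including them would not affect our results.

There are two obstacles. First, $L(s,\phi)$ must be approximated by a Dirichlet polynomial of bounded length for most $\phi$, arbitrarily close to the critical line. The theorem of Matz and Templier \cite{MT} controls $\lambda_\phi(m)$ only for $m$ up to a small power of $T$, whereas the approximate functional equation has length about $T^{n/2}$. We cover the remaining range by a large sieve inequality. It loses a factor $T^\varepsilon$, but that is harmless once $m$ exceeds a power of $T$. Second, one must find the support of the limiting random Euler product, whose local factors range over a non-abelian group. For vertical shifts the support is needed even after the Satake parameters have been fixed. Both cases are handled by a denseness criterion of Pa\'nkowski \cite{Pankowski}. It also gives Kowalski's dichotomy whenever the local parameters range over one compact group (Corollary~\ref{cor:dichotomy}).

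Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\chi_1,\ldots,\chi_r$ be distinct primitive Dirichlet characters, and let $(K_1,f_1),\ldots,(K_r,f_r)$ be admissible pairs. Then for every $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1{|\F(T)|}
\Bigl|\Bigl\{\phi\in\F(T):\max_{1\le j\le r}\sup_{s\in K_j}|L(s,\phi\otimes\chi_j)-f_j(s)|<\varepsilon\Bigr\}\Bigr|>0.
\]
\end{theorem}

The trivial character is allowed. The assumption $n\ge3$ is necessary, since $L(s,\phi)$ is real on the real axis when $n=2$. Nor can $f_j$ have an isolated zero in the interior of $K_j$. Indeed, Theorem~\ref{thm:limit} shows that the proportion of $\phi$ for which $L(s,\phi\otimes\chi_j)$ vanishes somewhere on $K_j$ tends to zero, and Rouch\'e's theorem applies.

Our second theorem is an analogue of \eqref{eq:voronin} for almost all forms.

\begin{theorem}\label{thm:shifts}
Let $n$, $\chi_j$, $K_j$, $f_j$ and $\varepsilon$ be as in Theorem~\ref{thm:main}, and let $\delta>0$. There is $c>0$ with the following property. If $H=H(T)\le T$ tends to infinity with $T$, then for all large $T$ at least $(1-\delta)|\F(T)|$ of the forms $\phi\in\F(T)$ satisfy
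\[
\frac1H\meas\Bigl\{\tau\in[0,H]:\max_{1\le j\le r}\sup_{s\in K_j}|L(s+i\tau,\phi\otimes\chi_j)-f_j(s)|<\varepsilon\Bigr\}>c.
\]
\end{theorem}

It follows that a single set of forms of density one serves for all targets.

\begin{corollary}\label{cor:almostall}
Let $n\ge3$. There is a set $\F'\subset\F$ with $|\F'\cap\F(T)|\sim|\F(T)|$ such that, for every admissible $(K,f)$ and every $\varepsilon>0$, all but finitely many $\phi\in\F'$ satisfy
\begin{equation}\label{eq:someshift}
\inf_{\tau\in\R}\ \sup_{s\in K}|L(s+i\tau,\phi)-f(s)|<\varepsilon.
\end{equation}
\end{corollary}

\begin{proof}
By Mergelyan's theorem it is enough to treat the countably many triples in which $K$ is a rectangle with vertices in $\Q(i)$, $f=e^Q$ with $Q\in\Q(i)[s]$, and $\varepsilon$ is rational. Let $B_k$ be the set of forms for which \eqref{eq:someshift} fails for the $k$th triple. It has density zero by Theorem~\ref{thm:shifts}. Choose $T_k$ increasing to infinity so that $B_1\cup\dots\cup B_k$ contains at most $|\F(T)|/k$ elements of $\F(T)$ whenever $T\ge T_k$. The complement of $\bigcup_k(B_k\setminus\F(T_k))$ has the required properties.
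\end{proof}

The finitely many exceptions in Corollary~\ref{cor:almostall} depend on $K$, $f$ and $\varepsilon$. Thus we do not prove that any one fixed form of degree $n\ge3$ is universal in all of $D$. That problem remains open.

\section{Mean values and the Matz--Templier theorem}

The goal of this section is Theorem~\ref{thm:approx}, which replaces $L(s,\phi\otimes\chi)$ by a Dirichlet polynomial of bounded length. Implied constants may depend on $n$, on the characters, and on the fixed subsets of $D$ under consideration. We write $e(x)=e^{2\pi ix}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
d=\frac{n(n+1)}2-1=\frac{n(n-1)}2+n-1.
\]
The unweighted average over $\F(T)$ is denoted by $\E_T$. The only pointwise bound we use is that of Jacquet and Shalika \cite{JS},
\begin{equation}\label{eq:JS}
|\lambda_\phi(m)|\le d_n(m)m^{1/2},
\end{equation}
where $d_n$ is the $n$-fold divisor function.

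\subsection{Equidistribution of Hecke eigenvalues}\label{sec:MT}

For a sequence $g=(g_p)$ of unitary $n\times n$ matrices indexed by the primes, define $\lambda_g(m)$ by
\[
\sum_{m\ge1}\lambda_g(m)m^{-s}=\prod_p\det(1-g_pp^{-s})^{-1}.
\]
Then $|\lambda_g(m)|\le d_n(m)$. By Macdonald's formula, the unramified Plancherel measure of $\mathrm{PGL}_n(\Q_p)$ is the law of the eigenvalues of a random matrix in $\SU(n)$ whose density with respect to Haar measure is proportional to
\[
\prod_{j<k}|1-p^{-1}\alpha_j/\alpha_k|^{-2},
\]
where $\alpha_1,\ldots,\alpha_n$ are the eigenvalues. This density is bounded below uniformly in $p$, and it is invariant under the centre of $\SU(n)$. By the \emph{Plancherel model} we mean a sequence $g=(g_p)$ of independent random matrices with these densities. The invariance under the centre gives $\E\tr g_p=0$.

Put $\kappa(m,m')=\E\lambda_g(m)\overline{\lambda_g(m')}$ and, for $\eta>0$,
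\[
\F_\eta(T)=\{\phi\in\F(T):|\mu_{\phi,j}-\mu_{\phi,k}|>\eta T\text{ for all }j\ne k\}.
\]

\begin{theorem}[Matz--Templier]\label{thm:MT}
Let $n\ge3$, let $g$ be the Plancherel model, and let $T\to\infty$.
\begin{enumerate}
\item[(i)] We have $|\F(T)|\asymp T^d$ and $\lim_{\eta\to0}\lim_{T\to\infty}|\F_\eta(T)|/|\F(T)|=1$.
\item[(ii)] There is $A=A(n)>0$ such that, uniformly in $m,m'\ge1$,
\[
\E_T\lambda_\phi(m)\overline{\lambda_\phi(m')}=\kappa(m,m')+O\bigl((mm')^AT^{-1/2}\bigr).
\]
\item[(iii)] For fixed $Y$, the vector $(\lambda_\phi(m))_{m\le Y}$ converges in law to $(\lambda_g(m))_{m\le Y}$.
\end{enumerate}
\end{theorem}

These statements follow from \cite[Theorem~1.1]{MT}; see \cite[Theorem~1.4]{MT} for the Plancherel form of the main term. That theorem concerns the forms with $\mu_\phi\in T\Omega$, where $\Omega$ is a permutation-invariant bounded open set with piecewise $C^2$ boundary. It evaluates the trace of a Hecke operator made of $M$ single cosets with error $O_\Omega(M^{O(1)}T^{d-1/2})$. The identity operator gives (i). For (ii), recall that $m^{(n-1)/2}\lambda_\phi(m)$ is the eigenvalue of the $m$th Hecke operator, which consists of $m^{O(1)}$ cosets, and that its complex conjugate is the eigenvalue of the adjoint operator. In the same way all mixed moments in (iii) converge, and this suffices by \eqref{eq:JS}.

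The function $\kappa$ is multiplicative and $\kappa(p,1)=\kappa(1,p)=0$. Hence for $\sigma>1/2$
\[
\sum_{m,m'\ge1}\frac{|\kappa(m,m')|}{(mm')^{\sigma}}=\prod_p\bigl(1+O(p^{-2\sigma})\bigr)<\infty.
\]
From now on we fix $1/2<\sigma_1<\sigma_2<1$. Then
\begin{equation}\label{eq:RY}
R(Y):=\sum_{m,m'>Y}\frac{|\kappa(m,m')|}{(mm')^{\sigma_1}}\longrightarrow0\qquad(Y\to\infty).
\end{equation}

\subsection{A large sieve inequality}

For long Dirichlet polynomials we use the next estimate in place of Theorem~\ref{thm:MT}(ii).

\begin{lemma}\label{lem:sieve}
Fix $\eta,\varepsilon>0$. For large $T$, for $N\le T^{n-1-\varepsilon}$ and for all complex numbers $b_m$,
\[
\sum_{\phi\in\F_\eta(T)}\Bigl|\sum_{m\le N}b_m\lambda_\phi(m)\Bigr|^2\ll_{\eta,\varepsilon}T^{d+\varepsilon}\sum_{m\le N}|b_m|^2.
\]
\end{lemma}

Inequalities of this type are due to Blomer \cite[Theorem~4]{Blomer} in the level aspect and to Jana \cite{Jana} for forms ordered by analytic conductor. For $n=3$, Blomer and Buttcane \cite{BB} have a stronger result. We give a proof for our family. As in \cite{Blomer}, it uses a Poincar\'e series whose norm has no off-diagonal terms. The use of Stade's formula to locate the mass of a Whittaker function comes from \cite{BT,BHM}.

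We recall the standard setting \cite{Goldfeld}. Let $\Gamma=\GL_n(\Z)$, and let $\Nn$ be the group of upper triangular unipotent matrices. Each point of $\mathfrak H=\GL_n(\R)/\mathrm O(n)\R^\times$ is uniquely of the form $ua$, with $u\in\Nn(\R)$ and $a=\diag(a_1,\ldots,a_n)$, where $a_j>0$ and $a_n=1$. Put
\[
y_j=\frac{a_j}{a_{j+1}},\qquad \beta(a)=\prod_{j<k}\frac{a_j}{a_k},\qquad d^*a=\frac1{\beta(a)}\prod_{j<n}\frac{da_j}{a_j}.
\]
Then $du\,d^*a$ is an invariant measure and $\det a=\prod_{j<n}y_j^{\,j}$. We take the forms $\phi$ to be orthonormal on $\Gamma\backslash\mathfrak H$. For $m\ge1$ let
\[
\psi_m(u)=e(mu_{12}+u_{23}+\dots+u_{n-1,n}),\qquad \mathbf m=\diag(m,1,\ldots,1).
\]
There is a number $\rho_\phi$ such that
\begin{equation}\label{eq:fourier}
\int_{\Nn(\Z)\backslash\Nn(\R)}\phi(ua)\overline{\psi_m(u)}\,du=\rho_\phi\frac{\lambda_\phi(m)}{m^{(n-1)/2}}W_{\mu_\phi}(\mathbf ma),
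\end{equation}
where $W_\mu$ is the completed spherical Whittaker function with parameter $i\mu$. With a suitable constant in its normalization, Stade's formula \cite{Stade} reads
\begin{equation}\label{eq:stade}
\int W_\mu(a)\overline{W_\nu(a)}(\det a)^s\,d^*a=\frac1{\Gamma_\R(ns)}\prod_{j,k=1}^n\Gamma_\R(s+i\mu_j-i\nu_k).
\end{equation}
For real $\mu,\nu$ it is valid for all $s>0$: convergence follows from Landau's theorem on integrals of non-negative functions when $\mu=\nu$, and then from the Cauchy--Schwarz inequality.

Let $\|W_\mu\|$ be the norm in $L^2(\det a\,d^*a)$, and put $w_\mu=W_\mu/\|W_\mu\|$. By the Rankin--Selberg method, the product $|\rho_\phi|^2\|W_{\mu_\phi}\|^2\operatorname{Res}_{s=1}L(s,\phi\times\tilde\phi)$ is a positive constant depending only on $n$. Li \cite{Li} proved unconditionally that the residue is $O_\varepsilon(T^\varepsilon)$ for $\phi\in\F(T)$. Therefore
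\begin{equation}\label{eq:rho}
|\rho_\phi|^2\|W_{\mu_\phi}\|^2\gg_\varepsilon T^{-\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:whittaker}
For every $\eta>0$ there is $C>1$ with the following property. Let $T\ge1$ and let $\mu,\nu\in\R^n$ have coordinate sum zero. Suppose that $\|\nu\|\le T$, that $|\nu_j-\nu_k|\ge\eta T$ for $j\ne k$, and that $\|\mu-\nu\|\le1/(4n^2)$. Then
\[
\Bigl|\int_{\mathcal R}w_\mu(a)\overline{w_\nu(a)}\det a\,d^*a\Bigr|\ge\frac12,
\qquad\text{where }\ \mathcal R=\{a:T/C\le y_j\le CT\text{ for all }j<n\}.
\]
\end{lemma}

\begin{proof}
Consider the probability measure $d\omega=|w_\nu|^2\det a\,d^*a$. Formula \eqref{eq:stade} at $s=1/2$ and $s=1$, together with Stirling's formula, gives
\begin{equation}\label{eq:detlarge}
\int(\det a)^{-1/2}\,d\omega\ll\prod_{j\ne k}(1+|\nu_j-\nu_k|)^{-1/4}\ll_\eta T^{-n(n-1)/4}.
\end{equation}

Next, view $h=\beta^{-1/2}w_\nu$ as a function of $x=(\log a_j)$ in the Euclidean space $\R^n/\R(1,\ldots,1)$. The Laplace eigenvalue equation for $\psi_1(u)W_\nu(a)$ becomes the Toda equation
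\[
-\nabla^2h+Vh=\|\nu\|^2h,\qquad V=8\pi^2\sum_{j<n}y_j^2.
\]
For a real smooth function $\xi$ of compact support, multiply by $\xi^2\overline h$ and integrate by parts to get
\[
\int\bigl(|\nabla(\xi h)|^2+V\xi^2|h|^2\bigr)\,dx=\int\bigl(\|\nu\|^2\xi^2+|\nabla\xi|^2\bigr)|h|^2\,dx.
\]
Take $\xi=(\det a)^{1/2}\xi_0(x/\ell)$, where $\xi_0$ is a fixed cutoff with $\xi_0(0)=1$ and $\ell\ge1$. Since $\log\det a$ is linear in $x$, we have $\xi^2+|\nabla\xi|^2\ll\det a$. Letting $\ell\to\infty$, we obtain from Fatou's lemma that
\begin{equation}\label{eq:ysmall}
\int\sum_{j<n}y_j^2\,d\omega\ll T^2.
\end{equation}

By \eqref{eq:detlarge} and \eqref{eq:ysmall}, outside a set of $\omega$-measure at most $1/16$ we have $y_j\ll T$ for all $j$, and also $\prod_{j<n}(y_j/T)^j\gg_\eta1$. Together these bounds force $y_j\asymp_\eta T$ for all $j$. So for a suitable $C$ the complement of $\mathcal R$ has $\omega$-measure at most $1/16$. By the Cauchy--Schwarz inequality it contributes at most $1/4$ in modulus to $\int w_\mu\overline{w_\nu}\det a\,d^*a$.

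Finally, put $G(t)=|\Gamma_\R(1+it)|=(\cosh(\pi t/2))^{-1/2}$, so that $|(\log G)'|\le1$. By \eqref{eq:stade},
\[
\Bigl|\int w_\mu\overline{w_\nu}\det a\,d^*a\Bigr|
=\prod_{j,k}\frac{G(\mu_j-\nu_k)}{\sqrt{G(\mu_j-\mu_k)G(\nu_j-\nu_k)}}
\ge e^{-n^2\|\mu-\nu\|}>\frac34.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Fix $\nu$ as in Lemma~\ref{lem:whittaker} and put $F(a)=\mathbf 1_{\mathcal R}(a)w_\nu(a)\det a$. Then
\[
\int|F|^2\,d^*a\le\max_{a\in\mathcal R}\det a\ll_\eta T^{n(n-1)/2}.
\]
Define
\[
\theta(ua)=\sum_{m\le N}\frac{\overline{b_m}}{m^{(n-1)/2}}\psi_m(u)F(\mathbf ma),
\qquad
\Theta(z)=\sum_{\gamma\in\pm\Nn(\Z)\backslash\Gamma}\theta(\gamma z).
\]
The function $\theta$ is bounded and compactly supported on $\Nn(\Z)\backslash\mathfrak H$, so there are no questions of convergence. Unfolding, and using \eqref{eq:fourier} and $\beta(\mathbf m)=m^{n-1}$, we find
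\begin{equation}\label{eq:pairing}
\langle\phi,\Theta\rangle=\rho_\phi\|W_{\mu_\phi}\|\Bigl(\sum_{m\le N}b_m\lambda_\phi(m)\Bigr)\int_{\mathcal R}w_{\mu_\phi}\overline{w_\nu}\det a\,d^*a.
\end{equation}

We claim that
\begin{equation}\label{eq:thetanorm}
\|\Theta\|^2=\int_{\Nn(\Z)\backslash\mathfrak H}\Theta\,\overline\theta\,du\,d^*a=\sum_{m\le N}|b_m|^2\int|F|^2\,d^*a.
\end{equation}
The first equality is again unfolding. Suppose that $\theta(ua)\ne0$. For large $T$ we then have $a_j\ge T/C>1$ for $2\le j<n$, and $a_1\ge(T/C)^{n-1}/N>1$. If the first nonzero entry of a row vector $v\in\Z^n$ is $v_j$, then the $j$th entry of $vua$ is $v_ja_j$. Hence the length of $vua$, for $v\ne0$, is minimal only at $v=\pm(0,\ldots,0,1)$. It follows that $\theta(z)$ and $\theta(\gamma z)$ can both be nonzero only if the last row of $\gamma$ is $\pm(0,\ldots,0,1)$. So in the middle of \eqref{eq:thetanorm} we may replace $\Theta$ by $\theta_{n-1}$, where
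\[
\theta_k(z)=\sum_{\gamma\in(\Nn(\Z)\cap\GL_k(\Z))\backslash\GL_k(\Z)}\theta(\gamma z)
\]
and $\GL_k$ is embedded in the upper left corner.

For $x\in\R^k$ let $u_k(x)$ be the identity matrix with $x$ inserted above the diagonal in column $k+1$. If $k\ge2$ and $\gamma\in\GL_k(\Z)$, then $\theta(\gamma u_k(x)z)=e((\gamma x)_k)\theta(\gamma z)$. Integration against $e(-x_k)$ therefore keeps only the matrices with last row $(0,\ldots,0,1)$, that is,
\[
\int_{[0,1]^k}\theta_k(u_k(x)z)e(-x_k)\,dx=\theta_{k-1}(z)\qquad(2\le k\le n-1).
\]
Write $u=u_{n-1}(x^{(n-1)})\cdots u_1(x^{(1)})$ and apply this identity repeatedly. For $1\le m\le N$ we get
\[
\int_{\Nn(\Z)\backslash\Nn(\R)}\theta_{n-1}(ua)\overline{\psi_m(u)}\,du
=\int_0^1\theta_1(u_1(x)a)e(-mx)\,dx
=\frac{\overline{b_m}F(\mathbf ma)}{m^{(n-1)/2}},
\]
because the term $\gamma=-1$ of $\theta_1$ has only negative frequencies in $x$. This proves \eqref{eq:thetanorm}.

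Bessel's inequality, combined with \eqref{eq:rho}, \eqref{eq:pairing}, \eqref{eq:thetanorm} and Lemma~\ref{lem:whittaker}, now gives
\[
\sum_{\substack{\phi\in\F(T)\\ \|\mu_\phi-\nu\|\le1/(4n^2)}}\Bigl|\sum_{m\le N}b_m\lambda_\phi(m)\Bigr|^2\ll_{\eta,\varepsilon}T^{n(n-1)/2+\varepsilon}\sum_{m\le N}|b_m|^2.
\]
The parameters of the forms in $\F_\eta(T)$ are covered by $O(T^{n-1})$ such balls, and summing over them finishes the proof.
\end{proof}

\subsection{Approximation by Dirichlet polynomials}

\begin{lemma}\label{lem:moment}
Fix a primitive character $\chi$ and $\eta,\varepsilon>0$. For large $T$ we have
\[
\sum_{\phi\in\F_\eta(T)}|L(\tfrac12+it,\phi\otimes\chi)|^2\ll_{\eta,\varepsilon}T^{d+\varepsilon}\qquad(|t|\le3T).
\]
Moreover $L(\frac12+it,\phi\otimes\chi)\ll(T+|t|)^n$ for all $\phi\in\F(T)$ and all real $t$.
\end{lemma}

\begin{proof}
Let $\chi$ have conductor $q_\chi$ and parity $\mathfrak a\in\{0,1\}$, and put
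\[
\gamma_\phi(s)=q_\chi^{ns/2}\prod_{j=1}^n\Gamma_\R(s+\mathfrak a+i\mu_{\phi,j}).
\]
For $s=\frac12+it$, the approximate functional equation \cite[Theorem~5.3]{IK} gives
\[
|L(s,\phi\otimes\chi)|\le\frac1\pi\Bigl|\int_{(2)}\sum_{m\ge1}\frac{\lambda_\phi(m)\chi(m)}{m^{s+w}}\cdot\frac{\gamma_\phi(s+w)}{\gamma_\phi(s)}\frac{e^{w^2}}w\,dw\Bigr|.
\]
On a line $w=c+iv$ with $c>0$, the factor following the Dirichlet series is $O_c((T+|t|)^{nc/2}e^{-v^2/2})$ by Stirling's formula. With $c=2$ and \eqref{eq:JS}, this proves the second assertion.

Now let $|t|\le3T$ and split the series at $N=T^{n/2+1/4}$. The terms with $m>N$ contribute $O(1)$, as one sees by moving the contour far to the right. For the other terms we move it to $c=\varepsilon$. The Cauchy--Schwarz inequality then gives
\[
|L(s,\phi\otimes\chi)|^2\ll_\varepsilon1+T^{n\varepsilon}\int_\R\Bigl|\sum_{m\le N}\frac{\lambda_\phi(m)\chi(m)}{m^{s+\varepsilon+iv}}\Bigr|^2e^{-v^2/2}\,dv.
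\]
Since $n\ge3$, we have $N\le T^{n-5/4}$. It remains to apply Lemma~\ref{lem:sieve} and to rename $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:approx}
Fix a primitive character $\chi$, $\eta>0$ and $Y\ge1$. As $T\to\infty$,
\[
\frac1{|\F(T)|}\sum_{\phi\in\F_\eta(T)}\Bigl|L(s,\phi\otimes\chi)-\sum_{m\le Y}\frac{\lambda_\phi(m)\chi(m)}{m^s}\Bigr|^2\le2R(Y)+o(1),
\]
uniformly for $s=\sigma+it$ with $\sigma_1\le\sigma\le\sigma_2$ and $|t|\le2T$.
\end{theorem}

\begin{proof}
Let $X=T^{1/(8A+8)}$, with $A$ from Theorem~\ref{thm:MT}, and put $S_\phi(s)=\sum_m\lambda_\phi(m)\chi(m)m^{-s}e^{-m/X}$. Mellin inversion and a contour shift give
\[
S_\phi(s)-L(s,\phi\otimes\chi)=\frac1{2\pi i}\int_{(1/2-\sigma)}L(s+w,\phi\otimes\chi)\Gamma(w)X^w\,dw.
\]
On this line $\Gamma(w)\ll e^{-|\operatorname{Im}w|}$. We use the first bound of Lemma~\ref{lem:moment} for $|\operatorname{Im}w|\le T$ and the second one elsewhere. If $\varepsilon$ is small in terms of $A$ and $\sigma_1$, this yields
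\begin{equation}\label{eq:long}
\sum_{\phi\in\F_\eta(T)}|S_\phi(s)-L(s,\phi\otimes\chi)|^2\ll_{\eta,\varepsilon} T^{d+\varepsilon}X^{1-2\sigma_1}=o(T^d).
\end{equation}

Put $c_m=e^{-m/X}-\mathbf 1_{m\le Y}$. Then $|c_m|\le1$, and $c_m\to0$ for each $m\le Y$ as $T\to\infty$. By Theorem~\ref{thm:MT}(ii) and dominated convergence,
\[
\E_T\Bigl|\sum_m\frac{c_m\lambda_\phi(m)\chi(m)}{m^s}\Bigr|^2
\le\sum_{m,m'}\frac{|c_mc_{m'}\kappa(m,m')|}{(mm')^{\sigma_1}}+O\bigl(X^{2A+2}T^{-1/2}\bigr)\le R(Y)+o(1).
\]
Together with \eqref{eq:long}, this proves the theorem.
\end{proof}

\section{Denseness lemma}\label{sec:dense}

Let $U$ be the interior of an ellipse, symmetric about the real axis, whose closure lies in the strip $\sigma_1<\Real s<\sigma_2$. Every compact subset of $D$ is contained in such a set for suitable $\sigma_1$ and $\sigma_2$. We write $B^2(U)$ for the Hilbert space of analytic functions on $U$ that are square-integrable with respect to area. Fix distinct primitive characters $\chi_1,\ldots,\chi_r$ and a common multiple $q$ of their conductors, and put $\Hil=B^2(U)^r$. For a unitary $n\times n$ matrix $k$, the logarithms of the local factors at $p$ form the vector
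\begin{equation}\label{eq:vp}
v_p(k)=\Bigl(\sum_{\ell\ge1}\frac{\chi_j(p)^\ell\tr(k^\ell)}{\ell p^{\ell s}}\Bigr)_{j=1}^r
=\bigl(\chi_j(p)p^{-s}\tr k\bigr)_{j=1}^r+O(p^{-2\sigma_1})
\end{equation}
of $\Hil$. We want to show that sums of such vectors come close to every element of $\Hil$. The tool is the following extension of Pecherskii's theorem, due to Pa\'nkowski \cite[Lemma~3.2]{Pankowski}. We need it for real Hilbert spaces as well, so we recall the argument.

\begin{lemma}\label{lem:pank}
Let $\mathcal P$ be a set of primes, and let $A_p$, $p\in\mathcal P$, be nonempty subsets of a real or complex Hilbert space. Suppose that
\[
\sum_{p\in\mathcal P}\sup_{v\in A_p}\|v\|^2<\infty
\qquad\text{and}\qquad
\sum_{p\in\mathcal P}\sup_{v\in A_p}\Real\langle v,h\rangle=+\infty\quad\text{for all }h\ne0.
\]
Then for every $Y$ the union of the sumsets $\sum_{p\in M}A_p$, over all finite sets $M\subset\mathcal P\cap(Y,\infty)$, is dense.
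\end{lemma}

\begin{proof}
We may adjoin $0$ to each $A_p$. Given $\varepsilon>0$, increase $Y$ until $\sum_{p>Y}\sup_{A_p}\|v\|^2<\varepsilon^2$. The finite sums of points of the convex hulls of the sets $A_p$, $p>Y$, form a convex set on which every nonzero continuous real functional is unbounded above. By the Hahn--Banach theorem this set is dense. Each of its points is the mean of a finite sum of independent random vectors $X_p\in A_p$. Such a sum has variance less than $\varepsilon^2$, so one of its values lies within $\varepsilon$ of the mean.
\end{proof}

For $h\in B^2(U)$ put $\Delta_h(x)=\iint_Ue^{-sx}\overline{h(s)}\,d\sigma\,dt$. The next fact is taken from Kaczorowski and Kulas \cite{KK}.

\begin{lemma}\label{lem:KK}
If $h\ne0$, then for arbitrarily large $x$ there is an interval $J\subset[x,x+1]$ of length $\gg_hx^{-2}$ on which $|\Delta_h|\gg_he^{-\sigma_2x}$.
\end{lemma}

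\begin{proof}
The function $\Delta_h$ is entire of exponential type. It is not identically zero, since polynomials are dense in $B^2(U)$. Its indicator in the direction of the negative real axis is less than $\sigma_2$, and the indicators in two opposite directions have non-negative sum. Hence $|\Delta_h(x)|\ge e^{-\sigma_2x}$ for arbitrarily large $x$. On $[x,x+1]$ the function $\Delta_h$ differs by $O_h(e^{-2x})$ from a Taylor polynomial of degree $O(x)$. By Markov's inequality for the derivative of a polynomial, this polynomial has at least half its maximum modulus on a subinterval of length $\gg x^{-2}$.
\end{proof}

Call a set of primes $\mathcal P$ \emph{thick} if, for every $b$ coprime to $q$ and all large $x$,
\[
|\{p\in\mathcal P:p\equiv b\ (\mathrm{mod}\ q),\ x<\log p\le x+x^{-3}\}|\ge e^xx^{-5}.
\]
The set of all primes is thick, by the prime number theorem for progressions with the classical error term.

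\begin{theorem}\label{thm:support}
Let $k_p$ be independent random unitary $n\times n$ matrices with $\E\tr k_p=O(p^{-1/2})$, and let $G_p$ be the support of the law of $k_p$. Suppose that there are $c>0$ and a thick set $\mathcal P$ such that
\begin{equation}\label{eq:hull}
\max_{k\in G_p}\Real(w\tr k)\ge c|w|\qquad(w\in\C,\ p\in\mathcal P).
\end{equation}
Then $\sum_pv_p(k_p)$ converges almost surely in $\Hil$, and its sum lies in any given nonempty open subset of $\Hil$ with positive probability.
\end{theorem}

\begin{proof}
By \eqref{eq:vp} we have $\|v_p(k_p)\|\ll p^{-\sigma_1}$ and $\|\E v_p(k_p)\|\ll p^{-1/2-\sigma_1}$. So the means and the variances are summable, and the series converges almost surely and in mean square. Moreover, uniformly over all sets $M$ of primes,
\begin{equation}\label{eq:tail}
\E\Bigl\|\sum_{p>Y,\ p\notin M}v_p(k_p)\Bigr\|^2\ll Y^{1-2\sigma_1}.
\end{equation}

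We check that the sets $A_p=v_p(G_p)$, $p\in\mathcal P$, satisfy the hypotheses of Lemma~\ref{lem:pank}. The first one is clear. Let $h=(h_1,\ldots,h_r)\ne0$. The characters $\chi_j$ are linearly independent on $(\Z/q\Z)^\times$, so $h^*=\sum_j\overline{\chi_j(b)}h_j$ is nonzero for some $b$ coprime to $q$. For $p\in\mathcal P$, \eqref{eq:vp} and \eqref{eq:hull} give
\[
\sup_{v\in A_p}\Real\langle v,h\rangle\ge c\Bigl|\sum_{j=1}^r\chi_j(p)\Delta_{h_j}(\log p)\Bigr|-O_h(p^{-2\sigma_1}).
\]
The error terms are summable, and the inner sum equals $\Delta_{h^*}(\log p)$ when $p\equiv b\pmod q$. If $J$ is an interval given by Lemma~\ref{lem:KK} for $h^*$, then thickness implies
\[
\sum_{\substack{p\in\mathcal P,\ \log p\in J\\ p\equiv b\ (\mathrm{mod}\ q)}}|\Delta_{h^*}(\log p)|\gg_he^{(1-\sigma_2)x}x^{-5}.
\]
The right side is unbounded, so the second hypothesis holds too.

Now take $v\in\Hil$ and $\varepsilon>0$. Choose $Y$ so large that the left side of \eqref{eq:tail} is less than $\varepsilon^2$ for every $M$, and pick any $k_p^*\in G_p$ for $p\le Y$. Lemma~\ref{lem:pank} provides a finite set $M$ of primes exceeding $Y$, and $k_p^*\in G_p$ for $p\in M$, such that
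\[
\Bigl\|v-\sum_{p\le Y}v_p(k_p^*)-\sum_{p\in M}v_p(k_p^*)\Bigr\|<\varepsilon.
\]
Only finitely many primes occur here, so by continuity the same inequality holds with $k_p$ in place of $k_p^*$ with positive probability. The sum over the remaining primes is independent of this event, and it has norm less than $\varepsilon$ with positive probability. Thus $\|v-\sum_pv_p(k_p)\|<2\varepsilon$ with positive probability.
\end{proof}

Although it is not needed below, we record the dichotomy mentioned in the introduction. Here $n\ge1$ is arbitrary.

\begin{corollary}\label{cor:dichotomy}
Let $G$ be a closed subgroup of $\mathrm U(n)$ that fixes no nonzero vector. Let $k_p$ be independent, with support $G$ and with $\E\tr k_p=O(p^{-1/2})$. If the trace is real on $G$, then the support of the law of $-\sum_p\log\det(1-k_pp^{-s})$ is
\[
B^2_\R(U)=\{h\in B^2(U):h(\overline s)=\overline{h(s)}\}.
\]
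Otherwise the support is $B^2(U)$.
\end{corollary}

\begin{proof}
Take $r=1$ and $\chi_1=1$, and let $|w|=1$. The function $\Real(w\tr k)$ has Haar mean zero on $G$, so its maximum is positive unless it vanishes identically. In the latter case $w=\pm i$, as we see at $k=1$, and the trace is real on $G$. If the trace is not real, compactness of the unit circle therefore gives \eqref{eq:hull}. If it is real, then \eqref{eq:hull} holds for real $w$, and all $v_p(k)$ lie in $B^2_\R(U)$. For $h$ in this space $\Delta_h$ is real on $\R$, so the proof of Theorem~\ref{thm:support} applies unchanged in $B^2_\R(U)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:shifts}}

Let $K\subset D$ be compact, and choose $\sigma_1$, $\sigma_2$ and $U\supset K$ as in Section~\ref{sec:dense}. Let $\|\cdot\|_K$ be the maximum norm on $C(K)^r$. The mean value property gives
\begin{equation}\label{eq:bergman}
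\|h\|_K\ll\|h\|_\Hil\qquad(h\in\Hil).
\end{equation}
Let $g$ be the Plancherel model of Section~\ref{sec:MT}. Let $z=(z_p)$ be independent uniform points of the unit circle, independent of $g$, and write $zg=(z_pg_p)$. We consider the following elements of $C(K)^r$:
\[
\mathbf L_\phi(\tau)=\bigl(L(s+i\tau,\phi\otimes\chi_j)\bigr)_{j=1}^r,
\qquad
\mathbf L(k)=\exp\Bigl(\sum_pv_p(k_p)\Bigr)\quad(k=g\text{ or }k=zg).
\]
The exponential is taken coordinatewise, so the $j$th coordinate of $\mathbf L(k)$ is the random Euler product $\prod_p\det(1-\chi_j(p)k_pp^{-s})^{-1}$. It converges almost surely by the first paragraph of the proof of Theorem~\ref{thm:support}.

Part (i) of the next theorem is the limit theorem predicted in \cite{Kowalski}, and our passage to the limit follows the one used there.

\begin{theorem}\label{thm:limit}
Let $n\ge3$, let $\phi$ be uniformly distributed in $\F(T)$, and let $T\to\infty$.
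\begin{enumerate}
\item[(i)] $\mathbf L_\phi(0)$ converges in law to $\mathbf L(g)$ in $C(K)^r$.
\item[(ii)] Let $\Psi:C(K)^r\to\R$ be bounded and Lipschitz, and let $H=H(T)\le T$ tend to infinity. Then
\[
I_T(\phi)=\frac1H\int_0^H\Psi(\mathbf L_\phi(\tau))\,d\tau
\quad\text{converges in law to}\quad
I(g)=\E_z\Psi(\mathbf L(zg)),
\]
where $\E_z$ is the expectation over $z$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $z$ to a completely multiplicative function, so that $\lambda_{zg}(m)=z(m)\lambda_g(m)$. For a vector $\lambda=(\lambda(m))_{m\le Y}$ put
\[
\mathbf P_Y(\lambda,z)=\Bigl(\sum_{m\le Y}\frac{\lambda(m)z(m)\chi_j(m)}{m^s}\Bigr)_{j=1}^r,
\]
and let $z^\tau=(p^{-i\tau})_p$. Apply Theorem~\ref{thm:approx} at $s+i\tau$, integrate over $s\in U$, and use \eqref{eq:bergman}. By Theorem~\ref{thm:MT}(i), the forms outside $\F_\eta(T)$ become negligible as $\eta\to0$. We obtain
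\begin{equation}\label{eq:approxfamily}
\limsup_{T\to\infty}\sup_{|\tau|\le T}\E_T\min\bigl(1,\|\mathbf L_\phi(\tau)-\mathbf P_Y(\lambda_\phi,z^\tau)\|_K\bigr)\ll R(Y)^{1/2}.
\end{equation}

The model satisfies the same estimate. Fix $z$ and let $Y'>Y$. The Euler product over $p\le Y'$ differs from $\mathbf P_Y(\lambda_g,z)$ by an absolutely convergent Dirichlet series over certain integers $m>Y$. By \eqref{eq:RY}, its squared norm in $\Hil$ has expectation $O(R(Y))$. Letting $Y'\to\infty$, we get, uniformly in $z$,
\begin{equation}\label{eq:approxmodel}
\E_g\min\bigl(1,\|\mathbf L(zg)-\mathbf P_Y(\lambda_g,z)\|_K\bigr)\ll R(Y)^{1/2}.
\end{equation}

Let $\Psi$ be bounded and Lipschitz. For fixed $Y$, Theorem~\ref{thm:MT}(iii) shows that $\E_T\Psi(\mathbf P_Y(\lambda_\phi,1))$ tends to $\E\Psi(\mathbf P_Y(\lambda_g,1))$. By \eqref{eq:approxfamily} and \eqref{eq:approxmodel},
\[
\limsup_{T\to\infty}\bigl|\E_T\Psi(\mathbf L_\phi(0))-\E\Psi(\mathbf L(g))\bigr|\ll_\Psi R(Y)^{1/2}.
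\]
Letting $Y\to\infty$ proves (i).

For (ii), put $I_Y(\lambda)=\E_z\Psi(\mathbf P_Y(\lambda,z))$, which is a continuous function of $\lambda$. By \eqref{eq:JS}, the vectors $(\lambda_\phi(m))_{m\le Y}$ lie in a fixed compact set. As $\lambda$ runs over this set, the functions $\Psi(\mathbf P_Y(\lambda,z))$ of $(z_p)_{p\le Y}$ are equicontinuous. The Kronecker--Weyl theorem therefore gives
\[
\frac1H\int_0^H\Psi(\mathbf P_Y(\lambda_\phi,z^\tau))\,d\tau=I_Y(\lambda_\phi)+o(1),
\]
uniformly in $\phi$. Hence \eqref{eq:approxfamily} and \eqref{eq:approxmodel} imply
\[
\limsup_{T\to\infty}\E_T|I_T(\phi)-I_Y(\lambda_\phi)|+\E|I(g)-I_Y(\lambda_g)|\ll_\Psi R(Y)^{1/2}.
\]
For fixed $Y$, $I_Y(\lambda_\phi)$ converges in law to $I_Y(\lambda_g)$ by Theorem~\ref{thm:MT}(iii). Letting $Y\to\infty$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=K_1\cup\dots\cup K_r$ and
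\[
\Psi(h_1,\ldots,h_r)=\max\Bigl(0,\ 1-\frac1\varepsilon\max_{1\le j\le r}\sup_{s\in K_j}|h_j(s)-f_j(s)|\Bigr).
\]
This function is Lipschitz, takes values in $[0,1]$, and is positive exactly when the desired approximation holds. Since $\C\setminus K_j$ is connected, $f_j$ has a continuous logarithm on $K_j$, analytic in the interior. Mergelyan's theorem, applied to these logarithms, gives polynomials $Q_j$ with $\Psi(e^{Q_1},\ldots,e^{Q_r})>0$. In view of \eqref{eq:bergman}, the set
\[
\mathcal O=\{v\in\Hil:\Psi(\exp v)>0\}
\]
is thus open and nonempty.

The law of $g_p$ has support $\SU(n)$, and $\E\tr g_p=0$. The scalar matrices in $\SU(n)$ show that
\[
\max_{k\in\SU(n)}\Real(w\tr k)\ge n\cos(\pi/n)\,|w|,
\]
and $\cos(\pi/n)>0$ because $n\ge3$. By Theorem~\ref{thm:support}, the sum $\sum_pv_p(g_p)$ lies in $\mathcal O$ with positive probability, so $\E\Psi(\mathbf L(g))>0$. The proportion of forms in Theorem~\ref{thm:main} is at least $\E_T\Psi(\mathbf L_\phi(0))$, which tends to $\E\Psi(\mathbf L(g))$ by Theorem~\ref{thm:limit}(i).
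\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifts}]
Keep $\Psi$ and $\mathcal O$ from the previous proof. We first show that the random set
\[
\mathcal P(g)=\{p:|\tr g_p|\ge1\}
\]
is almost surely thick. The events $p\in\mathcal P(g)$ are independent. Their probabilities exceed a constant $c_0>0$, since the Plancherel densities are uniformly bounded below. For each large integer $\ell$, divide $(\ell,\ell+1]$ into $8\ell^3$ equal intervals. For every $b$ coprime to $q$, each interval contains $\log p$ for $\gg e^\ell\ell^{-4}$ primes $p\equiv b\pmod q$. By Hoeffding's inequality, the probability that less than a fraction $c_0/2$ of them belong to $\mathcal P(g)$ is at most $\exp(-c_1e^\ell\ell^{-4})$, for some $c_1>0$. These probabilities are summable over all the intervals and all $b$. By the Borel--Cantelli lemma, almost surely only finitely many intervals are exceptional. For large $x$, the interval $(x,x+x^{-3}]$ contains one of our intervals, and thickness follows.

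Fix $g$ for which $\mathcal P(g)$ is thick, and regard only $z$ as random. The matrices $z_pg_p$ are independent, their traces have mean zero, and
\[
\max_{|z_p|=1}\Real(wz_p\tr g_p)\ge|w|\qquad(p\in\mathcal P(g)).
\]
By Theorem~\ref{thm:support}, the sum $\sum_pv_p(z_pg_p)$ lies in $\mathcal O$ with positive probability. Thus $I(g)>0$ for almost every $g$, and we can choose $c>0$ such that $I(g)>c$ with probability greater than $1-\delta$. This choice does not depend on $H$.

By Theorem~\ref{thm:limit}(ii), for all large $T$ at least $(1-\delta)|\F(T)|$ forms in $\F(T)$ satisfy $I_T(\phi)>c$. The normalized measure in Theorem~\ref{thm:shifts} is at least $I_T(\phi)$, so the theorem follows.
\end{proof}

\end{document}
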